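\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propty}{Property}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Oriented Colourings of Almost All Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every sufficiently large $d$, almost every oriented $d$-regular graph has oriented chromatic number exactly $\lceil 2^{d/2}+(d+1)/2\rceil$. The best published lower and upper bounds are $2^{d/2}$ and $4e^{d/2}+4d+15$.
\end{abstract}

\maketitle

\section{Introduction}

Giving a direction to each edge of a simple graph produces an \emph{oriented graph}. An \emph{oriented $k$-colouring} of an oriented graph $G$ assigns one of $k$ colours to each vertex in such a way that
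\begin{enumerate}
\item the two ends of an arc receive different colours, and
\item all arcs between any two colour classes point the same way.
\end{enumerate}
The least $k$ for which this can be done is the \emph{oriented chromatic number} $\chi_o(G)$. The subject is surveyed in \cite{So16}.

A basic problem is to describe how $\chi_o$ depends on the degrees. Write $\mathcal F_d$ for the family of oriented graphs with maximum degree at most $d$, and $\chi_o(\mathcal F_d)$ for the largest oriented chromatic number of a member. Sopena \cite{So97} conjectured that seven colours suffice for the connected members of $\mathcal F_3$. Duffy, MacGillivray and Sopena \cite{DMS} proved the bounds $9$ and $69$ for connected members of $\mathcal F_3$ and $\mathcal F_4$, and these have since been lowered to $8$ \cite{Du} and $26$ \cite{DOPS}. In general, Kostochka, Sopena and Zhu \cite{KSZ} showed that $2^{d/2}\le\chi_o(\mathcal F_d)\le 2d^22^d$. Clow and Stacho \cite{CS} improved the upper bound by a constant factor.

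The lower bound in \cite{KSZ} comes from counting, so it is really a statement about typical graphs. Gunderson and Nir \cite{GN} took up the problem of finding how many colours a typical graph needs. Let $\vec G_{n,d}$ be chosen uniformly from the oriented $d$-regular graphs on $n$ labelled vertices, where $d$ is fixed and $dn$ is even. They proved that
\[
2^{d/2}<\chi_o(\vec G_{n,d})\le 4e^{d/2}+4d+15
\]
\emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to $1$ as $n\to\infty$.

We solve this problem exactly for all large degrees. Our main result, Theorem~\ref{thm:main}, is that for every sufficiently large $d$, a.a.s.
\[
\chi_o(\vec G_{n,d})=k_d:=\left\lceil 2^{d/2}+\frac{d+1}{2}\right\rceil .
\]
In particular $\chi_o(\mathcal F_d)\ge k_d$. Each term has a meaning. The term $2^{d/2}$ pays for the directions of $d/2$ arcs per vertex, and the term $d/2$ pays for condition (1). The remaining $1/2$ is missed by a plain count of colourings. It arises because about one vertex in $k_d$ can be recoloured, so that colourings come in exponentially large clusters. For odd $d$ we must also know that $2^{d/2}$ is not too near an integer, and this follows from Ridout's theorem on Diophantine approximation.

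For comparison, the ordinary chromatic number of a random regular graph was determined for a set of degrees of density one by Coja-Oghlan, Efthymiou and Hetterich \cite{CEH}.

Like \cite{GN}, we use the second moment method in the manner of Achlioptas and Naor \cite{AN}. Several other ideas are borrowed from work on random constraint satisfaction. Weighting solutions so that independent pairs dominate the second moment is due to Achlioptas and Peres \cite{AP}. Counting clusters in place of solutions is central to \cite{CP,DSS}. Counting only locally minimal solutions goes back to Kirousis, Kranakis, Krizanc and Stamatiou \cite{KKKS}, and was applied to colouring in \cite{AM}. The two new ingredients are an explicit vertex weight, which discounts clusters correctly without being correlated with the orientation, and a sharp lower bound on the frequency of recolourable vertices that holds for every tournament.

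Section~\ref{sec:back} fixes notation and quotes two theorems. Section~\ref{sec:prelim} contains two counting propositions. We show in Section~\ref{sec:upper} that $k_d$ colours suffice, and in Section~\ref{sec:lower} that they are needed. Some open questions are collected at the end.

\section{Background and Terminology}\label{sec:back}

We begin with tournaments. An oriented $k$-colouring of $G$ exists precisely when there is a \emph{homomorphism} (an arc-preserving map) from $G$ to some tournament $T$ on $[k]=\{1,\dots,k\}$. The \emph{sign matrix} $S$ of $T$ has $S(x,y)=1$ if $xy$ is an arc, $S(x,y)=-1$ if $yx$ is an arc, and $S(x,x)=0$. We write $J$ for the all-ones matrix. For matrices, $\langle\cdot,\cdot\rangle$ is the entrywise inner product, $\|\cdot\|_F$ is the associated norm, and $\|\cdot\|$ is the operator norm.

We work in the \emph{configuration model} \cite{Wo}. Each of $n$ vertices has $d$ numbered half-edges, and a uniformly random perfect matching joins these into $m=dn/2$ edges. Each edge is then directed by a fair coin. A half-edge has \emph{sign} $+1$ if it is a tail and $-1$ if it is a head. With probability bounded away from zero there are no loops or multiple edges, and on conditioning on this event we obtain $\vec G_{n,d}$.

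For probability laws on finite sets, $H$ denotes entropy and $D(\cdot\|\cdot)$ denotes relative entropy, with natural logarithms. We abbreviate the relative entropy of $\rho$ with respect to the uniform law to $D(\rho)$. Two laws are \emph{within} $\eta$ if their total variation distance is at most $\eta$. By Pinsker's inequality, $\rho$ and $\rho'$ are within $D(\rho\|\rho')^{1/2}$.

The following is the small subgraph conditioning method of Robinson and Wormald \cite{RW}, as formulated by Janson.

\begin{thm}[\cite{Ja}]\label{thm:ssc}
For each $n$ let $Z\ge0$ be a random variable of positive mean, and let $(X_c)$ be a countable family of non-negative integer random variables. Suppose that every finite subfamily converges in distribution to independent Poisson variables with means $\lambda_c>0$, and that under the law with density $Z/\E Z$ it converges to independent Poisson variables with means $\lambda_ct_c$. Suppose also that only finitely many $t_c$ are zero and that
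\[
\limsup_{n\to\infty}\frac{\E Z^2}{(\E Z)^2}\le\exp\sum_c\lambda_c(t_c-1)^2<\infty .
\]
Then a.a.s.\ either $Z>0$, or $X_c>0$ for some $c$ with $t_c=0$.
\end{thm}

We also need a special case of Ridout's theorem.

\begin{thm}[\cite{Ri}]\label{thm:ridout}
For every $\varepsilon>0$ and all sufficiently large integers $j$, the distance from $2^j\sqrt2$ to the nearest integer exceeds $2^{-\varepsilon j}$.
\end{thm}

From now on $d$ is sufficiently large. In estimates that do not involve $n$, implied constants are absolute. Put
\[
\sigma=\sigma(k)=\ln k-\frac d2\ln\frac{2k}{k-1}.
\]

\begin{prop}\label{prop:sigma}
If $k=k_d$ then $k\sigma\ge\frac12+k^{-0.01}$. If $k=k_d-1$ then $k\sigma\le\frac12-k^{-0.01}$. In both cases $2^d\le k^2$ and $2^d=k^2(1+O(d/k))$.
\end{prop}

\begin{proof}
In both cases $k=2^{d/2}+d/2+O(1)$. This gives the last assertion and, on expanding the logarithms,
\[
k\sigma-\tfrac12=k-\left(2^{d/2}+\tfrac{d+1}2\right)+O(d^2/k).
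\]
The number in parentheses is at distance $1/2$ from the integers if $d$ is even. By Theorem~\ref{thm:ridout} it is at distance at least $k^{-0.005}$ from them if $d$ is odd.
\end{proof}

\section{Preliminary results: labellings of half-edges}\label{sec:prelim}

In this section only $n$ varies, and the edges are not yet directed. Let $\Theta$ be a finite set of \emph{types}, with an involution $\tau\mapsto\bar\tau$ that has no fixed point. A \emph{labelling} gives a type to each half-edge. It is \emph{consistent} if the two halves of each edge have types $\tau$ and $\bar\tau$ for some $\tau$.

The \emph{star} of a vertex is the element of $\Theta^d$ that lists the types at that vertex. The \emph{profile} $\nu$ of a labelling is the law of the star of a uniformly chosen vertex. There are only polynomially many profiles. For a law $\nu$ on $\Theta^d$ we always write $\beta$ for the average of its $d$ marginals. For a consistent labelling, $\beta$ is \emph{symmetric}: $\beta(\tau)=\beta(\bar\tau)$ for all $\tau$.

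\begin{prop}\label{prop:count}
If $\nu$ is a profile with $\beta$ symmetric, then the expected number of consistent labellings with profile $\nu$ is $\exp\big(nH(\nu)-mH(\beta)+O(\ln n)\big)$.
\end{prop}

\begin{proof}
There are $\exp(nH(\nu)+O(\ln n))$ labellings with this profile. With $N_\tau=2m\beta(\tau)$, each is consistent with probability $\prod_{\{\tau,\bar\tau\}}N_\tau!/(2m-1)!!$. Now apply Stirling's formula.
\end{proof}

Fix a law $\pi$ on $\Theta^d$ that is invariant under permuting coordinates, and whose marginal $\mu$ is positive and symmetric. The \emph{weight} of a consistent labelling is the product of the $\pi$-probabilities of its $n$ stars, divided by the product over its $m$ edges of the $\mu$-probability of the type at either end. By Proposition~\ref{prop:count}, the expected total weight with profile $\nu$ is $\exp(n\Lambda(\nu)+O(\ln n))$, where
\[
\Lambda(\nu)=\frac d2D(\beta\|\mu)-D(\nu\|\pi).
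\]
Only laws $\nu$ supported on the support of $\pi$ will be considered.

Define operators on $L^2(\mu)$ by $Cf(\tau)=f(\bar\tau)$ and $Qf(\tau)=\E_\pi[f(\tau_2)\mid\tau_1=\tau]$. Let $B$ be the restriction of $CQ$ to the functions of mean zero.

\begin{prop}\label{prop:local}
Suppose that the following hold.
\begin{enumerate}
\item[(a)] Each type has a \emph{root}, and the support of $\pi$ consists of all $d$-tuples of types with a common root. The graph joining the root of each $\tau$ to the root of $\bar\tau$ is connected and not bipartite.
\item[(b)] For some $c>0$ we have $\Lambda(\nu)\le-c\|\beta-\mu\|_2^2$ whenever $\beta$ is symmetric and sufficiently close to $\mu$.
\end{enumerate}
Let $\varepsilon$ be a sufficiently small positive constant, or let $\varepsilon=n^{-1/3}$. Then the expected total weight of the consistent labellings with $\beta$ within $\varepsilon$ of $\mu$ tends to $\det(I-(d-1)B)^{-1/2}$.
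\end{prop}

\begin{proof}
Let $t=|\Theta|$. Let $N=(N_\tau)$ count the types in $n$ independent stars of law $\pi$, and put $\beta=N/(dn)$ and $\xi=\sqrt{dn}\,(\beta/\mu-1)$. Then $\xi$ lies in the mean-zero subspace of $L^2(\mu)$, where its covariance is $\Gamma=I+(d-1)Q$. We must sum $\Prob(N)R(N)$ over the symmetric $N$ in the given range, where
\[
R(N)=\frac1{(2m-1)!!}\prod_{\{\tau,\bar\tau\}}\frac{N_\tau!}{\mu(\tau)^{N_\tau}} .
\]
Stirling's formula gives a sequence $R_n$ of order $n^{t/4}$, depending only on $d$ and $\mu$, such that $R(N)=O(R_ne^{mD(\beta\|\mu)})$ throughout the range, and $R(N)\sim R_ne^{\|\xi\|^2/4}$ for bounded $\xi$.

Let $L$ be the lattice generated by the differences between count vectors of stars in the support of $\pi$. It contains $e_\tau-e_{\tau'}$ when $\tau,\tau'$ have the same root, and $d(e_\tau-e_{\tau'})$ for all $\tau,\tau'$. So $L$ has rank $t-1$ and $\Gamma$ is invertible. Let $A:\mathbb Z^\Theta\to\mathbb Z^{t/2}$ record the differences $N_\tau-N_{\bar\tau}$. Modulo $A(L)$, the vector $Ae_\tau$ depends only on the root of $\tau$, and $Ae_{\bar\tau}=-Ae_\tau$. By (a), all these vectors are therefore congruent and have order at most two. As every vector of $A(L)$ has even sum, $A(L)$ consists of exactly the vectors of even sum. Since $dn$ is even, the coset of $L$ containing $N$ has symmetric members, and these form a coset of $L\cap\ker A$.

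Tilting $\pi$ exponentially so that its marginal becomes $\beta$, and using the usual bound on the largest atom of a lattice sum, gives
\[
\Prob(N)=O\big(n^{-(t-1)/2}\big)\exp\big(-n\min_\nu D(\nu\|\pi)\big)
\]
uniformly for $\beta$ near $\mu$. The minimum is over all $\nu$ with average marginal $\beta$. By (b), our sum is thus dominated by a Riemann sum for a Gaussian integral. By the local limit theorem for lattice distributions \cite[\S22]{BR}, it converges to
\[
c_0(\det\Gamma)^{-1/2}\int\exp\left(\tfrac14\|\xi\|^2-\tfrac12\langle\xi,\Gamma^{-1}\xi\rangle\right)d\xi
=c_1\big(\det\Gamma\,\det(2\Gamma'-I)\big)^{-1/2}.
\]
Here the integral is over the symmetric mean-zero functions, and $\Gamma'$ is the compression of $\Gamma^{-1}$ to that subspace. The lattice enters $c_0$ and $c_1$ only through the ratio of the covolumes of $L$ and $L\cap\ker A$, which is determined by $A(L)$. So $c_1$ depends only on $d$ and $\mu$.

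The same calculation applies to $\mu^{\otimes d}$ in place of $\pi$. For that law $A(L)$ is unchanged, $\Gamma=I$, and $\Lambda(\nu)\le-\frac d2D(\beta\|\mu)$ for every $\nu$. The total weight of all its consistent labellings is exactly $1$. Hence $c_1=1$.

Finally, $I-(d-1)B=\big((I+C)\Gamma^{-1}-C\big)\Gamma$. With respect to the symmetric and antisymmetric functions, the first factor is block triangular with diagonal blocks $2\Gamma'-I$ and $I$.
\end{proof}

\section{Oriented Colourings with $k_d$ Colours}\label{sec:upper}

Throughout this section $k=k_d$. We construct one tournament $T$ on $[k]$ to which almost every oriented $d$-regular graph has a homomorphism. It comes with a doubly stochastic matrix $M$, and the two have the following properties. We put $M_0=M-J/k$.

\begin{propty}\label{p:nbrs}
For $j\le3$, distinct $x_1,\dots,x_j$ and any signs $s_1,\dots,s_j$, there are $k2^{-j}+O(k^{0.6})$ vertices $y$ with $S(x_i,y)=s_i$ for all $i$.
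\end{propty}

\begin{propty}\label{p:weights}
$M(x,y)=\frac2{k-1}(1+O(1/k))$ if $xy$ is an arc, and $M(x,y)=0$ otherwise.
\end{propty}

\begin{propty}\label{p:norm}
$\|M_0\|^2=O(d/k)$.
\end{propty}

\begin{propty}\label{p:rigid}
$\langle S,PSP^{\mathsf T}\rangle\le(\tr P)^2+O(k^{1.6})$ for every doubly stochastic matrix $P$.
\end{propty}

\begin{prop}
There exist $T$ and $M$ with Properties~\ref{p:nbrs}--\ref{p:rigid}.
\end{prop}

\begin{proof}
Start with a uniformly random tournament. By the scalar and matrix Hoeffding inequalities, with high probability Property~\ref{p:nbrs} holds and both $\|S\|$ and the row sums of $S$ are $O(\sqrt{k\ln k})$. For permutations $g,g'$ of $[k]$, the mean of $\sum_{x,y}S(x,y)S(gx,g'y)$ is at most the product of their numbers of fixed points. Reversing one arc changes this sum by at most $8$. By the bounded differences inequality, the sum exceeds its mean by $k^{1.6}$ with probability at most $\exp(-k^{1.2}/16)$. A union bound over $g,g'$ and Birkhoff's theorem give Property~\ref{p:rigid}.

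Next we balance the degrees. While some row sum of $S$ lies outside $[-1,1]$, take $x$ of largest and $y$ of smallest row sum, and reverse a directed path $xzy$. Choose $z$ to have been used least often as a middle vertex. Each vertex is an end of $O(\sqrt{k\ln k})$ of these paths. By induction there are always at least $k/5$ choices for $z$, so each vertex is also the middle of $O(\sqrt{k\ln k})$ of them. Thus Properties~\ref{p:nbrs} and~\ref{p:rigid} and the bound on $\|S\|$ survive.

Put $2/(k-1)$ on each arc. The row sums of the resulting matrix are $1+e_x$, with $e_x=O(1/k)$ and $\sum_xe_x=0$. For each unordered pair $x,x'$, move the signed amount $(e_x-e_{x'})/k$ from row $x$ to row $x'$, spread evenly over the columns of their common out-neighbours. This makes all row sums $1$, preserves column sums, and changes each entry by $O(k^{-2})$. Treat the columns in the same way to obtain $M$. Then Property~\ref{p:weights} holds, and $\|M_0-S/k\|=O(1/k)$ gives Property~\ref{p:norm}.
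\end{proof}

Write $M^{(1)}=M$ and $M^{(-1)}=M^{\mathsf T}$. Under a homomorphism to $T$, a vertex has a colour $x$, and its $i$th half-edge has a sign $s_i$ and leads to a colour $y_i$ with $S(x,y_i)=s_i$. We call these data a star with \emph{root} $x$ and \emph{leaves} $(s_i,y_i)$. A colour $x'\ne x$ is an \emph{alternative} for the star if $S(x',y_i)=s_i$ for all $i$. The star is \emph{free} if it has an alternative. Let $\mu_x$ be the law on leaves given by $\mu_x(s,y)=\frac12M^{(s)}(x,y)$.

\begin{prop}\label{prop:free}
Let $k^{-0.4}\le\eta\le k^{-0.2}$. Consider a star with root $x$ and independent leaves. Suppose that the law of each leaf is within $O(\eta)$ of $\mu_x$, or of $\mu_x$ conditioned on a sign, except that one leaf may be fixed. Then the star is free with probability $(1+O(d\eta))/k$.
\end{prop}

\begin{proof}
By Properties~\ref{p:nbrs} and~\ref{p:weights}, a random leaf is compatible with a given $x'\ne x$ with probability $\frac12+O(\eta)$, and with two given such colours with probability $\frac14+O(\eta)$. A fixed leaf is compatible with $k/2+O(k^{0.6})$ colours. So the expected number of alternatives is $k2^{-d}(1+O(d\eta))$, and the expected number of pairs of alternatives is $O(k^24^{-d})$. Apply Bonferroni's inequalities and Proposition~\ref{prop:sigma}.
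\end{proof}

We now define the vertex weight. Let $\omega$ be the indicator that a star is free. Taking the leaves independent with law $\mu_x$, and writing $\mathbf s=(s_1,\dots,s_d)$, set
\[
\psi=1-\frac\omega2+\frac12\left(\sum_{i=1}^d\E[\omega\mid x,\mathbf s,y_i]-(d-1)\E[\omega\mid x,\mathbf s]\right).
\]
The term $-\omega/2$ makes the two colours available at a typical free vertex count once in total. The correction term is chosen so that
\begin{equation}\label{eq:flat}
\E[\psi\mid x,\mathbf s,y_i]=1\qquad\text{for every }i,
\end{equation}
which holds because the $y_i$ are independent given $x$ and $\mathbf s$. By Proposition~\ref{prop:free},
\begin{equation}\label{eq:psi}
\psi=1-\frac\omega2+\frac1{2k}+O(k^{-1.3}).
\end{equation}
For a homomorphism $\phi$ to $T$ let
\[
w(\phi)=k^{-n}\prod_{\text{arcs }uv}kM(\phi(u),\phi(v))\prod_v\psi(\text{star of }v).
\]

To compute the $r$th moment, for $r\in\{1,2\}$, we use Section~\ref{sec:prelim}. The types are the triples $(a,s,b)$ with $a,b\in[k]^r$, $s=\pm1$ and $S(a_j,b_j)=s$ for all $j$. The root of this type is $a$, its leaf is $(s,b)$, and the involution sends it to $(b,-s,a)$. Put
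\[
\mu_a(s,b)=\frac12\prod_{j=1}^rM^{(s)}(a_j,b_j),\qquad\mu(a,s,b)=k^{-r}\mu_a(s,b).
\]
Let $\pi_0$ be the law of a star with a uniform root $a$ and independent leaves of law $\mu_a$. Such a star has $r$ coordinate stars. Let $\psi_r$ be the product of their values of $\psi$, and put $\pi=\psi_r\pi_0$. The coordinate stars are independent given $a$ and $\mathbf s$, so \eqref{eq:flat} and \eqref{eq:psi} give
\begin{equation}\label{eq:flatr}
\E_{\pi_0}[\psi_r\mid\text{root, $i$th leaf}\,]=1,\qquad0<\psi_r\le1+2/k .
\end{equation}
Hence $\pi$ is a probability law with marginal $\mu$. A consistent labelling of positive weight is the same thing as an orientation of the edges together with $r$ homomorphisms $\phi_j$ to $T$. Its weight is $2^{-m}\prod_jw(\phi_j)$.

For symmetric $\beta$, let $\rho$ be the law of the root and $\beta_a$ the law of the leaf given the root $a$. For a positive symmetric function $z(a,b)$, define the law
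\[
\gamma_z(a,s,b)=\frac1{W_z}\,\rho(a)\rho(b)\,k^{2r}\mu(a,s,b)\,z(a,b),
\]
where $W_z$ is the normalizing constant. Expanding the logarithms shows that, for every $z$,
\begin{equation}\label{eq:split}
D(\beta\|\mu)=2D(\rho)+D(\beta\|\gamma_z)+\E_\beta\ln z-\ln W_z .
\end{equation}
Finally, put
\[
F=(d-1)D(\rho)-\frac d2D(\beta\|\mu),\qquad\Psi=\sum_a\rho(a)\ln\E_{\beta_a^{\otimes d}}\psi_r .
\]

\begin{lem}\label{lem:vertex}
If $\beta$ is symmetric then $\Lambda(\nu)\le F+\Psi$ and $\Psi\le2/k$. Moreover, for some $\theta=O(d^2/k)$ that does not depend on $\nu$,
\begin{equation}\label{eq:master}
\Lambda(\nu)\le-(1-2\theta)D(\rho)+\left(\tfrac d2-\theta\right)\big(\ln W_1-D(\beta\|\gamma_1)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde\nu$ be the law in which the root $a$ has law $\rho$ and the leaves have law proportional to $\psi_r\beta_a^{\otimes d}$. Then
\[
D(\nu\|\pi)=D(\nu\|\tilde\nu)+D(\rho)+d\big(D(\beta\|\mu)-D(\rho)\big)-\Psi ,
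\]
which gives $\Lambda(\nu)\le F+\Psi$. The bound $\Psi\le2/k$ follows from \eqref{eq:flatr}. By \eqref{eq:split}, it remains to show that $\Psi\le\theta D(\beta\|\mu)$.

For $t\ge0$ let $g(t)=\min\{(t-1)^2,|t-1|\}$, and note that $g(t)\le3(t\ln t-t+1)$. For all $f_1,\dots,f_d\ge0$ we have
\[
Y:=\prod_if_i-1-\sum_i(f_i-1)\ge-5d\sum_ig(f_i).
\]
Indeed, if every $f_i\ge\frac12$, use $\prod f_i\ge1+\sum\ln f_i$ and $\ln f_i\ge f_i-1-g(f_i)$. Otherwise $\sum g(f_i)\ge\frac14$, while $Y\ge-1-d-\sum g(f_i)$.

Fix $a$, take expectations under $\mu_a^{\otimes d}$, and let $f_i$ be the density $\beta_a/\mu_a$ at the $i$th leaf. Then $\E Y=0$. Using \eqref{eq:flatr} in both steps, we obtain
\[
\E\Big[\psi_r\prod_if_i\Big]=1-\E\big[(1+2/k-\psi_r)Y\big]\le1+\frac{30d^2}kD(\beta_a\|\mu_a).
\]
Take logarithms and average over $a$.
\end{proof}

\begin{cor}\label{cor:local}
For $r\in\{1,2\}$ the hypotheses of Proposition~\ref{prop:local} hold, and the corresponding operator $B_r$ has spectral radius less than $1/(d-1)$.
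\end{cor}

\begin{proof}
Under $\mu$, the step from $a$ to $b$ is given by the symmetrization of $M^{\otimes r}$. On mean-zero functions this matrix has norm at most $\|M_0\|<1$, which proves (a).

Write $\rho=k^{-r}(1+\xi)$ and let $v$ be the mean of $\xi^2$ over $[k]^r$. Then $W_1\le1+\|M_0\|v$, and $D(\rho)\ge v/3$ if $\rho$ is close enough to uniform. So \eqref{eq:master} gives $\Lambda(\nu)\le-v/4-D(\beta\|\gamma_1)$. The law $\gamma_1$ depends smoothly on $\rho$ and equals $\mu$ when $v=0$. Thus (b) follows from Pinsker's inequality.

Let $\Pi$ denote conditional expectation on the root; it is the operator $Q$ belonging to $\pi_0$. By \eqref{eq:flatr}, $(1+2/k)\pi_0=\pi+(2/k)\pi'$ for a law $\pi'$ with marginal $\mu$. Hence $\|Q-\Pi\|\le4/k$. On mean-zero functions $\|\Pi C\Pi\|\le\|M_0\|$, and so $\|B_r^2\|=O(\sqrt{d/k})$.
\end{proof}

The main step is to show that correlated pairs of colourings contribute exponentially little.

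\begin{lem}\label{lem:main}
Let $r=2$. Suppose that $\nu\ne\pi$, that $\beta$ is symmetric, and that both coordinates of the root are uniformly distributed under $\rho$. Then $\Lambda(\nu)<0$.
\end{lem}

\begin{proof}
Call a root $(x,x')$ \emph{changed} if $x\ne x'$, and call a leaf $(s,b)$ changed if $b$ is. Let $u$ be the $\beta$-probability that the root is changed, and $u'$ the $\beta$-probability that both root and leaf are. Let $z(a,b)$ be $1$, $2$ or $4e^6$ according as none, one or both of $a,b$ are changed. We take $u\ln u=0$ when $u=0$.

\begin{claim}\label{cl:F}
We have
\[
F\le-\sigma+u\left(1+\ln\frac1{uk}+O(dk^{-0.4}+du)\right)-3du'-\frac d2D(\beta\|\gamma_z)+O(d/k^2).
\]
\end{claim}

Let $h=\|M\|_F^2$. The non-zero entries of $M$ have mean exactly $2/(k-1)$, so Property~\ref{p:weights} gives $h=\frac{2k}{k-1}(1+O(k^{-2}))$. Put $K(a,b)=k^4\sum_s\mu(a,s,b)$. Each value of $K$ is $0$ or $2+O(1/k)$.

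We split the sum $W_z=\sum_{a,b}\rho(a)\rho(b)K(a,b)z(a,b)$ into three parts. On unchanged roots, $K$ has average $h$ and row averages $2+O(1/k)$. The numbers $1/k-\rho(x,x)$ are non-negative and sum to $u$. So the terms with neither root changed contribute $h-4u+O(u/k+u^2)$. For a changed root $a$, Property~\ref{p:nbrs} shows that $K(a,(y,y))\ne0$ for only $k/2+O(k^{0.6})$ values of $y$. So the terms with exactly one root changed contribute at most $4u+O(uk^{-0.4})$. The other terms contribute $O(u^2)$. Therefore
\[
\frac d2\ln W_z\le\ln k-\sigma+O(duk^{-0.4}+du^2+d/k^2).
\]
We also have $\E_\beta\ln z=2u\ln2+6u'$ and $d\ln2=2\ln k+O(d/k)$. Revealing $x$, then whether $x'=x$, and then $x'$ gives $H(\rho)\le\ln k+u(1+\ln(k/u))$. By \eqref{eq:split},
\[
F=H(\rho)-2\ln k+\frac d2\big(\ln W_z-\E_\beta\ln z-D(\beta\|\gamma_z)\big),
\]
and the claim follows.

\begin{claim}\label{cl:near}
If $u\le k^{-0.9}$, then $\Lambda(\nu)<0$.
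\end{claim}

By Claim~\ref{cl:F} and Lemma~\ref{lem:vertex}, $\Lambda(\nu)\le O(1/k)-\frac d2D(\beta\|\gamma_z)$. We may therefore assume that $D(\beta\|\gamma_z)\le1/k$. Let $\mu^*$ be the law that gives probability $\mu_x(s,y)/k$ to $((x,x),s,(y,y))$. By Property~\ref{p:weights}, $\gamma_z$ is within $O(u+1/k)$ of $\mu^*$. So $\beta$ is within $O(k^{-1/2})$ of $\mu^*$.

We now estimate $\Psi$ more precisely. Put $\eta=k^{-1/4}$. Apart from a set of $\rho$-measure $O(\eta)$, each unchanged root $a$ has $\beta_a$ within $\eta$ of the leaf law of $\mu^*$ at $a$. For such a root, all $d$ leaves are unchanged with probability at least $1-d\eta$, and then the two coordinate stars coincide. By Proposition~\ref{prop:free}, both are free with probability at least $(1-O(d\eta))/k$. Hence \eqref{eq:psi} gives
\[
\E_{\beta_a^{\otimes d}}\psi_2\le1+\frac1k-\frac3{4k}+O(k^{-1.2}).
\]
The exceptional unchanged roots contribute at most $O(\eta/k)$ to $\Psi$.

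Now let $a=(x,x')$ be changed, and let $q_a$ be the $\beta_a$-probability of a changed leaf. If no leaf is changed, then $x'$ is an alternative for the first coordinate star and $x$ is one for the second. In that case $\psi_2=\frac14+O(1/k)$. It follows that
\[
\ln\E_{\beta_a^{\otimes d}}\psi_2\le-\ln4+3dq_a+O(1/k).
\]
The sum of $\rho(a)q_a$ over changed roots is $u'$. Altogether $\Psi\le\frac1{4k}-u\ln4+3du'+O(k^{-1.2})$. Combining this with Claim~\ref{cl:F} and maximizing over $u$, we obtain
\[
\Lambda(\nu)\le-\sigma+\frac1{4k}+u\left(1+\ln\frac1{4uk}\right)+O(k^{-1.2})\le-\sigma+\frac1{2k}+O(k^{-1.2}).
\]
This is negative by Proposition~\ref{prop:sigma}.

\begin{claim}\label{cl:mid}
There is an absolute constant $\delta>0$ such that $\Lambda(\nu)<0$ whenever $k^{-0.9}<u\le\delta$.
\end{claim}

Here $\ln(1/(uk))\le-0.1\ln k$, and $d=O(\ln k)$. So for small $\delta$, Claim~\ref{cl:F} gives $F\le-u$. Since $\Psi\le2/k$, the claim follows.

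\begin{claim}\label{cl:far}
If $u>\delta$, then $\Lambda(\nu)<0$.
\end{claim}

Suppose first that $\rho$ is uniform. Then $W_1=1$ and $\gamma_1=\mu$, so \eqref{eq:master} gives the claim unless $\beta=\mu$. If $\beta=\mu$, then $\Lambda(\nu)=-D(\nu\|\pi)<0$.

Suppose now that $\rho$ is not uniform. By \eqref{eq:master}, it is enough to prove
\begin{equation}\label{eq:goal}
\frac d2\ln W_1<(1-2\theta)D(\rho).
\end{equation}
The matrix $P=k\rho$ is doubly stochastic. With $P_0=P-J/k$ we have
\[
W_1=\langle M,PMP^{\mathsf T}\rangle=1+\langle M_0,PM_0P^{\mathsf T}\rangle=1+\langle M_0,P_0M_0P_0^{\mathsf T}\rangle .
\]
Write $P_0=P_1+P_2$, where $P_1$ agrees with $P_0$ at the positions where $P>d^{-5}$ and is zero elsewhere. Let $kp$ be the sum of the entries of $P_1$, and let $kv=\|P_2\|_F^2$. Then $0\le p\le1$, $\|P_1\|_F^2\le kp$ and $(p,v)\ne(0,0)$.

The entries of $M_0$ have absolute value at most $(1+O(1/k))/k$. So $\langle M_0,P_1M_0P_1^{\mathsf T}\rangle\le(1+O(1/k))p^2$. For the other three terms we use Property~\ref{p:norm} and the inequality $|\langle M_0,P_iM_0P_j^{\mathsf T}\rangle|\le\|M_0\|^2\|P_i\|_F\|P_j\|_F$. Their sum is $O(d(\sqrt{pv}+v))$, which is at most $p/d+O(d^3v)$. Since $d/2\le\log_2k$, we obtain
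\begin{equation}\label{eq:energy}
\frac d2\ln W_1\le\log_2(1+p^2)\ln k+p+O(d^4v).
\end{equation}
On the other hand, $D(\rho)$ is the average of $t\ln t-t+1$ over the entries $t$ of $kP$. This function is at least $(t-1)(\ln(kd^{-5})-1)$ when $t>kd^{-5}$, and at least $d^5(t-1)^2/(2k)$ otherwise. Thus
\begin{equation}\label{eq:entropy}
D(\rho)\ge p\,(\ln k-5\ln d-1)+d^5v/2 .
\end{equation}

Fix an absolute constant $p_0<1$ with $p_0>\log_2(1+(1-\delta)^2)$. The function $2^p-1-p^2$ is strictly concave on $[0,1]$ and vanishes at both ends. So there is an absolute $c>0$ with $\log_2(1+p^2)\le(1-c)p$ on $[0,p_0]$. If $p\le p_0$, then \eqref{eq:goal} follows from \eqref{eq:energy} and \eqref{eq:entropy}.

If $p>p_0$, then $D(\rho)\ge p_0\ln k-O(\ln d)$. The absolute values of the entries of $M_0-S/k$ have sum $O(1)$, and $\tr P=(1-u)k$. So Property~\ref{p:rigid} gives $W_1\le1+(1-\delta)^2+O(k^{-0.4})$. Now \eqref{eq:goal} follows from the choice of $p_0$.

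Claims~\ref{cl:near}, \ref{cl:mid} and~\ref{cl:far} cover all values of $u$.
\end{proof}

\begin{thm}\label{thm:upper}
For all sufficiently large $d$, a.a.s.\ $\vec G_{n,d}$ has a homomorphism to $T$.
\end{thm}

\begin{proof}
In the directed configuration model, let $Z$ be the sum of $w(\phi)$ over the homomorphisms $\phi$ to $T$ whose law $\beta$ is within $n^{-1/3}$ of $\mu$ (with $r=1$). By Proposition~\ref{prop:local} and Corollary~\ref{cor:local},
\[
\E Z\to\det(I-(d-1)B_1)^{-1/2}.
\]
Now take $r=2$ and fix a small $\varepsilon>0$. In any limit of profiles of pairs counted by $Z^2$, both coordinates of the root are uniform. By Lemma~\ref{lem:main} and compactness, the pairs whose $\beta$ is not within $\varepsilon$ of $\mu$ contribute exponentially little. Applying Proposition~\ref{prop:local} to the other pairs gives
\[
\limsup\E Z^2\le\det(I-(d-1)B_2)^{-1/2}.
\]

We use Theorem~\ref{thm:ssc}. Let $c$ range over the isomorphism classes of cycles, including loops and $2$-cycles, decorated with the signs of all half-edges at their vertices. Let $X_c$ count the cycles of class $c$. A cycle of length $\ell$ has $2^{(d-1)\ell}$ equally likely decorations; let $p_c$ be the proportion in class $c$. By the usual computation of factorial moments \cite{Wo}, the $X_c$ are asymptotically independent Poisson variables with means $\lambda_c=p_c(d-1)^\ell/(2\ell)$.

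The law with density $Z/\E Z$ is obtained by choosing a matching together with a labelling counted by $Z$, with probability proportional to the weight. For these labellings $\Lambda(\nu)=-D(\nu\|\pi)+o(1)$, so the profile converges to $\pi$ in probability. Given the labelling, the half-edges of each type $\tau$ are matched uniformly to those of type $\bar\tau$. The same computation of factorial moments now gives independent Poisson limits with means $\lambda_ct_c$, where
\begin{equation}\label{eq:tc}
t_c=2^{(d-1)\ell}\sum\ \prod_{i=1}^\ell\frac{\pi(\text{$i$th star})}{\mu(\text{type on the $i$th edge})}.
\end{equation}
The sum is over the assignments of stars to the vertices of a fixed cycle that are consistent on its edges and have a fixed decoration from class $c$. By Property~\ref{p:nbrs}, every oriented cycle of length at least three has a homomorphism to $T$. As $\psi>0$, we have $t_c>0$ whenever $\ell\ge3$.

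After cancellation, each term of \eqref{eq:tc}, including the power of $2$, is a product of one entry of $M$ for each cycle edge or pendant edge and one value of $\psi$ for each vertex. So the same expression with $r=2$ equals $t_c^2$. Averaging either expression over all decorations gives the trace of $(CQ)^\ell$. Thus, summing over classes of length $\ell$, we have $\sum_cp_ct_c^r=1+\tr B_r^\ell$ for $r=1,2$. By Corollary~\ref{cor:local} the following series converge, and
\[
\sum_c\lambda_c(t_c-1)^2=\sum_{\ell\ge1}\frac{(d-1)^\ell}{2\ell}\left(\tr B_2^\ell-2\tr B_1^\ell\right)
=\ln\frac{\det(I-(d-1)B_1)}{\det(I-(d-1)B_2)^{1/2}} .
\]
So Theorem~\ref{thm:ssc} applies. A.a.s.\ either $Z>0$ or there is a loop or a multiple edge, and the result follows on conditioning on simplicity.
\end{proof}

\section{Oriented Colourings with Fewer Colours}\label{sec:lower}

In this section $k=k_d-1$, and $T$ is an arbitrary tournament on $[k]$. Since $\sigma$ may be positive, it is not enough to count all homomorphisms. We count those in which no vertex can be moved to a smaller colour.

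Suppose that for each colour $x$ we are given a law $\beta_x$ on $[k]\setminus\{x\}$. Draw $y_1,\dots,y_d$ independently from $\beta_x$. Let $p_x$ be the probability that $x$ has a \emph{smaller alternative}, that is, that some $x'<x$ satisfies $S(x',y_i)=S(x,y_i)$ for all $i$.

\begin{lem}\label{lem:collide}
Let $\eta=k^{-1/4}$. Let $U$ be a set of $k-O(k^{3/4})$ colours such that $\beta_x$ is within $\eta$ of the uniform law on $[k]$ for each $x\in U$. Then
\[
\sum_{x\in U}p_x\ge\tfrac12-O(k^{-0.04}).
\]
\end{lem}

\begin{proof}
For distinct $x,x'$, let the \emph{agreement} $\alpha(x,x')$ be the proportion of $y\in[k]$ with $S(x,y)=S(x',y)$. Call the pair \emph{close} if $\alpha(x,x')\ge0.6$. For $x\in U$, the probability that $x'$ is an alternative is
\[
p(x,x')=(\alpha(x,x')+O(\eta))^d .
\]
Among three signs, either all three pairs agree or exactly one pair does. Hence $x,x',x''$ all agree on a proportion
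\[
\tfrac12\big(\alpha(x,x')+\alpha(x,x'')+\alpha(x',x'')-1\big)+O(1/k)
\]
of the colours. Suppose that $0.4\le\alpha(x,x'')\le\alpha(x,x')\le A$ and $\alpha(x',x'')\le A'$. Then $x'$ and $x''$ are both alternatives with probability at most
\begin{equation}\label{eq:both}
p(x,x')\left(1-\frac{1-A'}{2A}+O(\eta)\right)^d .
\end{equation}
Recall that $2^d=k^2(1+O(d/k))$. For $(A,A')$ equal to $(0.72,0.72)$, $(0.6,0.72)$ and $(0.6,0.6)$, the second factor in \eqref{eq:both} is at most $k^{-0.62}$, $k^{-0.76}$ and $k^{-1.16}$, respectively.

Let $U_1$ consist of the $x\in U$ that have agreement at least $0.72$ with a smaller colour. For these, $p_x\ge(0.72-\eta)^d\ge k^{-0.95}$. All agreements inside $U\setminus U_1$ are less than $0.72$.

Let $U_2$ consist of the $x\in U\setminus U_1$ that are close to at least $k^{0.6}$ smaller members of $U\setminus U_1$. Apply Bonferroni's inequality and \eqref{eq:both} to $\lceil k^{0.6}\rceil$ of these members. This gives $p_x\ge\frac12k^{0.6}(0.6-\eta)^d\ge k^{-0.95}$. We are therefore done if $|U_1\cup U_2|\ge k^{0.96}$, and we assume otherwise.

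The set $U\setminus(U_1\cup U_2)$ contains at most $k^{1.6}$ close pairs. Delete the at most $2k^{0.9}$ colours that lie in more than $k^{0.7}$ of these pairs. The remaining set $X$ has size $k-O(k^{0.96})$. Call a pair in $X$ \emph{moderate} if its agreement lies in $[0.4,0.6)$.

For $x\in X$, apply Bonferroni's inequality to the $x'<x$ that form moderate pairs with $x$. Charge each intersection to a member whose agreement with $x$ is the larger. By \eqref{eq:both}, the total charge to $x'$ is at most $p(x,x')(k\cdot k^{-1.16}+k^{0.7}k^{-0.76})$. Consequently
\[
\sum_{x\in X}p_x\ge\big(1-O(k^{-0.06})\big)\sum_{\text{moderate pairs}}\alpha(x,x')^d .
\]
Each $y$ splits $X\setminus\{y\}$ into two parts, so the average agreement of a pair in $X$ is at least $\frac12-O(1/k)$. After the close pairs are discarded, it is still at least $\frac12-O(k^{-0.4})$. By convexity, the sum of $\alpha^d$ over the pairs in $X$ that are not close is at least
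\[
\binom{|X|}22^{-d}\big(1-O(dk^{-0.4})\big)=\tfrac12-O(k^{-0.04}).
\]
The pairs of agreement below $0.4$ contribute at most $k^2\,0.4^d\le k^{-0.6}$ to this sum. The lemma follows.
\end{proof}

\begin{thm}\label{thm:main}
For every sufficiently large $d$, a.a.s.
\[
\chi_o(\vec G_{n,d})=\left\lceil2^{d/2}+\frac{d+1}2\right\rceil .
\]
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. The number of tournaments on $k=k_d-1$ vertices does not depend on $n$. So it suffices to show that a.a.s.\ there is no homomorphism to a given one, $T$. If an oriented graph has a homomorphism to $T$, take one that minimizes the sum of the colours. It is \emph{minimal}, in the sense that no vertex has a smaller alternative. We show that the expected number of minimal homomorphisms in the configuration model is exponentially small.

Label each half-edge with the ordered pair of colours at its near and far ends. The colours determine the directions of all edges. By Proposition~\ref{prop:count}, the expected number of homomorphisms with profile $\nu$ is $\exp(n\Phi+O(\ln n))$, where
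\[
\Phi=H(\nu)-\tfrac d2H(\beta)-\tfrac d2\ln2 .
\]
Let $\rho$ be the law of the near colour $x$, and $\beta_x$ the law of the far colour given $x$. Suppose that $\nu$ is the profile of a minimal homomorphism. Compare its leaf law at $x$ with $\beta_x^{\otimes d}$ conditioned on there being no smaller alternative. Since relative entropy is non-negative, we obtain
\[
H(\nu)\le H(\rho)+d\big(H(\beta)-H(\rho)\big)+\sum_x\rho(x)\ln(1-p_x).
\]
Let $\gamma$ be $\rho\otimes\rho$ conditioned on the two colours being distinct. Since $\sum_x\rho(x)^2\ge1/k$,
\[
2H(\rho)-H(\beta)=D(\beta\|\rho\otimes\rho)\ge D(\beta\|\gamma)-\ln(1-1/k).
\]
Together these give
\[
\Phi\le\sigma-D(\rho)-\frac d2D(\beta\|\gamma)-\sum_x\rho(x)p_x .
\]

If $D(\rho)+D(\beta\|\gamma)\ge1/k$, then $\Phi\le-1/(2k)$ by Proposition~\ref{prop:sigma}. Otherwise $\rho$ and $\beta$ are within $O(k^{-1/2})$ of the uniform laws on $[k]$ and $[k]^2$. Then all but $O(k^{3/4})$ colours $x$ have $\rho(x)\ge(1-k^{-1/4})/k$ and have $\beta_x$ within $k^{-1/4}$ of uniform. By Lemma~\ref{lem:collide} and Proposition~\ref{prop:sigma},
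\[
\Phi\le\sigma-\frac1{2k}+O(k^{-1.04})\le-\tfrac12k^{-1.01}.
\]
Summing over the polynomially many profiles completes the proof.
\end{proof}

A random regular graph of degree at least three is a.a.s.\ connected, and it has girth at least any fixed $g$ with probability bounded away from zero \cite{Wo}. This gives the following.

\begin{cor}
For every sufficiently large $d$ there are connected oriented $d$-regular graphs of arbitrarily large girth whose oriented chromatic number is $k_d$. In particular $\chi_o(\mathcal F_d)\ge k_d$.
\end{cor}

\section{Future Directions and Conclusions}

Theorem~\ref{thm:main} concerns typical graphs of large degree. It does not determine $\chi_o(\mathcal F_d)$, and it does not settle Sopena's conjecture for cubic graphs. It would be interesting to know by how much $\chi_o(\mathcal F_d)$ exceeds $k_d$, and whether any excess remains for graphs of large girth.

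For even $d$ the proof is effective. For odd $d$ it gives no explicit degree from which the formula holds, because Theorem~\ref{thm:ridout} is ineffective. The formula has the values $5$ and $7$ at $d=3$ and $d=4$. We do not know whether these are the oriented chromatic numbers of almost all cubic and almost all quartic oriented graphs.

Gunderson and Nir also consider the binomial random graph of average degree $d$. There the vertices of low degree have many alternatives, so clusters should be much larger, and the lower order terms should differ from those found here. Determining them remains open.

\end{document}
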